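\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\LARGE Block wavefunctions and a short proof of the\\[1mm]
semiclassical limit of the Hohenberg-Kohn functional}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\bf Abstract.} Cotar, Friesecke and Kl\"uppelberg proved that the pure-state
Hohenberg-Kohn functional of $N$ electrons tends, in the semiclassical limit, to
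the optimal cost of a multi-marginal transport problem with Coulomb cost, and that
the optimal wavefunctions concentrate on optimal plans. We give a short,
self-contained proof of these results and of the associated Gamma convergence, for
every $N$ and every admissible density. It rests on one explicit trial
wavefunction. The real part is a finite sum of Slater determinants of orbitals
supported in disjoint cubes, and the imaginary part is a single Harriman
determinant carrying the density that is left over. No mollification of the plan
and no structural information about optimal plans is needed.

\section{Introduction}

Density functional theory describes the ground state of a many-electron system
through its one-body density, by means of a universal functional
\cite{HK64,Le79,Li83}. Seidl, Gori-Giorgi and Savin \cite{Se99,SGS07} predicted
that at low density, or equivalently for a small coefficient in front of the
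kinetic energy, this functional reduces to the strictly correlated electrons (SCE)
functional. For an arbitrary number of electrons the prediction was proved by Cotar,
Friesecke and Kl\"uppelberg \cite{CFK18}. The purpose of this paper is to give a
simpler proof of their result. We begin by recalling the two functionals.

Let $N\ge2$. The admissible densities are
\[
  \cR_N=\Bigl\{\rho:\R^3\to[0,\infty)\ \Big|\ \sqrt\rho\in H^1(\R^3),\ \int\rho=N\Bigr\}.
\]
Throughout, $\mu=\rho/N$, and absolutely continuous measures are identified with
their densities. The Coulomb cost of a configuration $x=(x_1,\dots,x_N)\in\R^{3N}$ is
\[
  c(x)=\sum_{1\le i<j\le N}\frac1{|x_i-x_j|}.
\]
It equals $+\infty$ on the set $D=\{x\mid x_i=x_j\text{ for some }i\ne j\}$.

The SCE functional is the value of an optimal transport problem \cite{BDG12,CFK13}.
Let $\cP_{sym}(\R^{3N})$ be the set of probability measures on $\R^{3N}$ that are
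invariant under permutations of $x_1,\dots,x_N$, and write $\gamma\mapsto\mu$ if the
one-body marginals of $\gamma$ equal $\mu$. Then
\begin{equation}\label{SCE}
  V_{ee}^{SCE}[\rho]=\inf_{\gamma\in\cP_{sym}(\R^{3N}),\ \gamma\mapsto\mu}\tilde V_{ee}[\gamma],
  \qquad \tilde V_{ee}[\gamma]=\int c\,d\gamma .
\end{equation}

For the Hohenberg-Kohn functional, let $\cA_N$ be the set of
$\Psi\in H^1((\R^3\times\Z_2)^N;\C)$ with $\|\Psi\|_{L^2}=1$ that are antisymmetric
in the space-spin variables $(x_i,s_i)$. The $N$-body density, kinetic energy and
interaction energy of $\Psi$ are
\[
  \rho_N^\Psi=\sum_{s_1,\dots,s_N}|\Psi|^2,\qquad
  T[\Psi]=\sum_{s_1,\dots,s_N}\int_{\R^{3N}}|\nabla\Psi|^2,\qquad
  V_{ee}[\Psi]=\int_{\R^{3N}}c\,\rho_N^\Psi .
\]
We write $\Psi\mapsto\rho$ if $\rho_N^\Psi\mapsto\rho/N$. For $\alpha>0$,
\begin{equation}\label{HK}
  F_\alpha^{HK}[\rho]=\inf_{\Psi\in\cA_N,\ \Psi\mapsto\rho}
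  \bigl\{\alpha T[\Psi]+V_{ee}[\Psi]\bigr\}.
\end{equation}
Lieb \cite{Li83} showed that $\cR_N$ is exactly the set of one-body densities of
functions in $\cA_N$, and that the infimum in \eqref{HK} is attained.

Here are the two main theorems of \cite{CFK18}. The symbol $\wto$ stands for weak
convergence of probability measures, that is, convergence against bounded
continuous functions.

\medskip\noindent
{\bf Theorem A} (Energy) {\it If $\rho\in\cR_N$, then
$F_\alpha^{HK}[\rho]\to V_{ee}^{SCE}[\rho]$ as $\alpha\to0$.}

\medskip\noindent
{\bf Theorem B} (Wavefunction) {\it Let $\rho\in\cR_N$, and let $\Psi_\alpha$ be
minimizers in \eqref{HK} for a sequence $\alpha\to0$. Along a subsequence,
$\rho_N^{\Psi_\alpha}\wto\gamma$, where $\gamma$ is a minimizer in \eqref{SCE}.}

\medskip
The case $N=2$ goes back to \cite{CFK13}. Bindini and De Pascale \cite{BD17} treated
$N=3$, as well as any number of bosons. Lewin \cite{Le18} obtained the analogue of
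Theorem A for mixed fermionic states, with an error of order $\sqrt\alpha$. Both
\cite{BD17} and \cite{Le18} use the theorem of \cite{BCD18} that optimal plans stay
at a positive distance from $D$. For pure states and general $N$, the only proof we
know of is that of \cite{CFK18}; see also the review \cite{FGG22}.

The difficulty is to turn a possibly singular plan into a wavefunction that has
finite kinetic energy, is antisymmetric, and has exactly the density $\rho$. In
\cite{CFK18} this is done in two rounds. First the plan is mollified and its marginal
is repaired, which requires a Sobolev estimate for the square root of the repaired
plan. Then nodes are inserted and the marginal is repaired again, which requires a
specially designed pair of cutoffs and the Hoffmann-Ostenhof inequality. The
shortest route previously available, as far as we know, replaces the first round by
the smoothing of \cite{BD17} and keeps the second.

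Our proof removes the first round and the node insertion. We keep only the part of
the plan that lies in finitely many small boxes away from $D$. The boxes do not
overlap, so antisymmetry is a matter of giving each box a sign, and the cost is
nearly constant on each of them. The leftover density is $\rho$ times a smooth
function that is bounded away from zero, so the regularity of its square root is
immediate. In fact the whole trial wavefunction is $\prod_i\sqrt{\mu(x_i)}$ times a
bounded Lipschitz function, and no kinetic energy has to be estimated.
Correspondingly, as in \cite{CFK18}, we obtain no rate of convergence.

The ingredients have the following origins. Replacing a plan by product measures on
boxes is the block approximation of Carlier, Duval, Peyr\'e and Schmitzer
\cite{CDPS17}, which was adapted to repulsive costs in \cite{GKR20}. Treating a small
remainder separately, in order to correct the marginals, occurs in
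\cite{BD17,GKR20,CDS21}. The function in Lemma \ref{L:rest} is the determinant of
Harriman \cite{Ha81} and Lieb \cite{Li83}, written as a product of sines as for free
fermions on a circle \cite{Gi60}. The idea of placing the leftover density in such a
determinant, and of adding it as an imaginary part so that there is no interference,
is taken from \cite[Section 3]{CFK18}. What is new here is the block wavefunction
\eqref{Phi}, which leads from the plan to this last step directly.

Section \ref{sec:energy} contains the construction and the proof of Theorem A. In
Section \ref{sec:WF} we deduce Theorem B and Gamma convergence by the usual
arguments. Besides textbook facts on Sobolev functions and weak convergence, we use
only Hardy's inequality
\begin{equation}\label{Hardy}
  \int_{\R^3}\frac{|u(y)|^2}{|y-z|^2}\,dy\le4\int_{\R^3}|\nabla u|^2
  \qquad(u\in H^1(\R^3),\ z\in\R^3).
\end{equation}

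\section{Proof of the semiclassical limit theorem}\label{sec:energy}

Everything follows from the next statement.

\begin{theorem}[Approximation of plans by wavefunctions]\label{T:approx}
Let $\rho\in\cR_N$, and let $\gamma\in\cP_{sym}(\R^{3N})$ satisfy $\gamma\mapsto\mu$
and $\gamma(D)=0$. There are $\Psi_\eps\in\cA_N$, $0<\eps<1$, with
$\Psi_\eps\mapsto\rho$ such that, as $\eps\to0$,
\[
  \limsup V_{ee}[\Psi_\eps]\le\tilde V_{ee}[\gamma]
  \qquad\text{and}\qquad \rho_N^{\Psi_\eps}\wto\gamma .
\]
\end{theorem}

Note that $\gamma(D)=0$ whenever $\tilde V_{ee}[\gamma]<\infty$. The strategy is as
follows.
\begin{itemize}\itemsep0pt
\item Show that any small part of $\mu$ with square root in $H^1$ can be represented
by a real antisymmetric function $\Theta$ with small Coulomb energy.
\item Represent most of $\gamma$ by a real antisymmetric function $\Phi$ supported in
finitely many boxes, using strictly less than the available density.
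\item Let $\Theta$ carry the rest of the density, and take $\Phi+\iu\Theta$.
\end{itemize}

\subsection{Representing a small density}

\begin{lemma}\label{L:rest}
Let $0\le r\le\mu$, with $\sqrt r\in H^1(\R^3)$ and $m:=\int r>0$. There is a real
antisymmetric $\Theta\in H^1(\R^{3N})$ such that
\[
  \int\Theta^2\,dx_2\cdots dx_N=r(x_1),\qquad \int c\,\Theta^2\le C\sqrt m,
\]
where $C$ depends only on $N$ and $\mu$.
\end{lemma}

\noindent{\bf Proof} Let $y^{(1)}$ denote the first coordinate of $y\in\R^3$, and put
\[
  F(y)=\frac1m\int_{\{z^{(1)}\le y^{(1)}\}}r(z)\,dz .
\]
This function is Lipschitz, because for a.e.\ $t\in\R$
\[
  \int_{\R^2}r(t,z')\,dz'\le\|\nabla r\|_{L^1}
  \le2\|\sqrt r\|_{L^2}\|\nabla\sqrt r\|_{L^2}.
\]
As $F$ is the continuous distribution function of $y^{(1)}$ under the probability
measure $r/m$, it pushes $r/m$ forward to Lebesgue measure on $[0,1]$.

Next, let $S(t_1,\dots,t_N)=\prod_{i<j}\sin\pi(t_j-t_i)$, which is antisymmetric. Its
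square is $1$-periodic in each variable and invariant under a common shift of all
variables. Therefore
\[
  \kappa:=\int_{[0,1]^{N-1}}S(t_1,\dots,t_N)^2\,dt_2\cdots dt_N>0
\]
does not depend on $t_1$. Define
\[
  \Theta(x)=(\kappa m^{N-1})^{-1/2}\,S\bigl(F(x_1),\dots,F(x_N)\bigr)
  \prod_{i=1}^N\sqrt{r(x_i)} .
\]
This function is real and antisymmetric. It lies in $H^1$, being the product of a
bounded Lipschitz function and an $H^1$ function. The substitution $t_i=F(x_i)$ for
$i\ge2$ shows that $\Theta^2$ has marginal $r$.

Finally, by the Cauchy-Schwarz inequality, $r\le\mu$ and \eqref{Hardy},
\[
  \int\frac{r(y)}{|y-z|}\,dy\le\sqrt m\,\Bigl(\int\frac{\mu(y)}{|y-z|^2}\,dy\Bigr)^{1/2}
  \le2\sqrt m\,\|\nabla\sqrt\mu\|_{L^2}\qquad\text{for all }z\in\R^3.
\]
Since $S^2\le1$, it follows that
\[
  \int c\,\Theta^2\le\binom N2\frac1{\kappa m}\iint\frac{r(y)\,r(z)}{|y-z|}\,dy\,dz
  \le\frac{N(N-1)}{\kappa}\,\|\nabla\sqrt\mu\|_{L^2}\,\sqrt m .
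  \tag*{$\Box$}
\]

\subsection{Constructing the trial wavefunction}

Let $\gamma$ be as in Theorem \ref{T:approx}, and fix $\eps\in(0,1)$. All objects
below depend on $\eps$.

\medskip\noindent
{\bf Step 1: Boxes and orbitals.} Partition $\R^3$ into half-open cubes of diameter
$\eps^2/2$. Let $Q_1,\dots,Q_M$ be those cubes which meet the ball $\{|y|\le1/\eps\}$
and have positive $\mu$-measure. Set
\[
  I=\bigl\{a\in\{1,\dots,M\}^N\ \big|\ \dist(Q_{a_i},Q_{a_j})\ge\eps
  \text{ for all }i\ne j\bigr\},
\]
\[
  B_a=Q_{a_1}\times\dots\times Q_{a_N},\qquad G=\bigcup_{a\in I}B_a .
\]
For each $k$ choose a smooth function $\chi_k:\R^3\to[0,1]$, compactly supported in
the interior of $Q_k$, with $\int\chi_k^2\,\mu=(1-\eps)\mu(Q_k)$. This is possible
because $\mu(\partial Q_k)=0$: take a cutoff for which the integral is at least this
large, and scale it down. The orbitals
\[
  u_k=\chi_k\sqrt{\mu/\mu(Q_k)}
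\]
belong to $H^1(\R^3)$, have disjoint supports, and satisfy $\int u_k^2=1-\eps$.

\medskip\noindent
{\bf Step 2: The block wavefunction.} The entries of any $a\in I$ are distinct, so
$\sgn(a):=\prod_{i<j}\sgn(a_j-a_i)$ equals $\pm1$. Define
\begin{equation}\label{Phi}
  \Phi(x)=\sum_{a\in I}\sgn(a)\sqrt{\gamma(B_a)}\;u_{a_1}(x_1)\cdots u_{a_N}(x_N).
\end{equation}
The sum is finite, so $\Phi\in H^1(\R^{3N})$. Exchanging two entries of $a$ preserves
$I$ and $\gamma(B_a)$ and reverses $\sgn(a)$, so $\Phi$ is antisymmetric. The terms in
\eqref{Phi} are supported in the disjoint boxes $B_a$. Hence $\Phi=0$ outside $G$, and
\begin{equation}\label{mass}
  \Phi^2=\sum_{a\in I}\gamma(B_a)\prod_{i=1}^Nu_{a_i}(x_i)^2,\qquad
  \int_{B_a}\Phi^2=(1-\eps)^N\gamma(B_a)\quad(a\in I).
\end{equation}

\medskip\noindent
{\bf Step 3: The leftover density.} Integrating the first identity in \eqref{mass}
over $x_2,\dots,x_N$ shows that $\Phi^2$ has marginal $h\mu$, where
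\[
  h=(1-\eps)^{N-1}\sum_{k=1}^M\theta_k\,\chi_k^2,\qquad
  \theta_k=\frac1{\mu(Q_k)}\sum_{a\in I,\ a_1=k}\gamma(B_a).
\]
Since $\gamma\mapsto\mu$, we have $\theta_k\le1$. Thus $h\in C_c^\infty(\R^3)$ and
$0\le h\le1-\eps$, so that $\sqrt{1-h}$ is bounded and Lipschitz. The leftover density
$r=(1-h)\mu$ therefore satisfies $0\le r\le\mu$ and $\sqrt r\in H^1(\R^3)$. By
\eqref{mass}, its mass is
\begin{equation}\label{m}
  m=1-(1-\eps)^N\gamma(G)>0 .
\end{equation}
Let $\Theta$ be the function that Lemma \ref{L:rest} assigns to $r$, and define, with
all spins up,
\[
  \Psi_\eps(x_1,s_1,\dots,x_N,s_N)=\bigl(\Phi(x)+\iu\,\Theta(x)\bigr)
  \prod_{i=1}^N\delta_{\uparrow}(s_i).
\]
This function is antisymmetric and lies in $H^1$. Because $\Phi$ and $\Theta$ are real,
\[
  \rho_N^{\Psi_\eps}=\Phi^2+\Theta^2,
\]
which has marginal $h\mu+r=\mu$. So $\Psi_\eps\in\cA_N$ and $\Psi_\eps\mapsto\rho$.

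\subsection{Letting the parameters tend to zero}

{\bf Proof of Theorem \ref{T:approx}} We first check that $m\to0$ as $\eps\to0$.
Consider
\[
  K_\eps=\{x\mid |x_i|\le1/\eps\text{ and }|x_i-x_j|\ge2\eps\text{ for all }i\ne j\}.
\]
If $x\in K_\eps$, the cubes containing $x_1,\dots,x_N$ are at mutual distance at least
$2\eps-\eps^2\ge\eps$. For $\gamma$-a.e.\ $x$ these cubes have positive $\mu$-measure,
since $\gamma\mapsto\mu$. Hence $\gamma(G)\ge\gamma(K_\eps)$. As $\eps$ decreases to
$0$, the sets $K_\eps$ increase to $\R^{3N}\setminus D$. So $\gamma(G)\to1$, and
$m\to0$ by \eqref{m}.

We turn to the energy. For $a\in I$, $x,y\in B_a$ and $i\neq j$,
\[
  |y_i-y_j|\le|x_i-x_j|+\eps^2\le(1+\eps)|x_i-x_j| .
\]
Thus $\sup_{B_a}c\le(1+\eps)\inf_{B_a}c$, and \eqref{mass} gives
\[
  \int_{B_a}c\,\Phi^2\le(1-\eps)^N(1+\eps)\int_{B_a}c\,d\gamma\le\int_{B_a}c\,d\gamma .
\]
Summing over $a\in I$ and using Lemma \ref{L:rest}, we obtain
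\[
  V_{ee}[\Psi_\eps]\le\tilde V_{ee}[\gamma]+C\sqrt m ,
\]
which proves the first assertion.

For the second, let $\gamma'=(1-\eps)^N\gamma|_G$. The measures $\Phi^2$ and $\gamma'$
are concentrated on $G$ and give the same mass to each box $B_a$, $a\in I$, whose
diameter is less than $\sqrt N\eps^2$. The measures $\Theta^2$ and $\gamma-\gamma'$ are
nonnegative and have mass $m$. So for every bounded Lipschitz function $f$,
\[
  \Bigl|\int f\,\rho_N^{\Psi_\eps}-\int f\,d\gamma\Bigr|
  \le\sqrt N\eps^2\,\mathrm{Lip}(f)+2m\sup|f|\longrightarrow0 .
\]
Convergence against such $f$ is equivalent to weak convergence. \hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem A} If $\Psi$ is admissible in \eqref{HK}, then $\rho_N^\Psi$ is
admissible in \eqref{SCE}. Since $T\ge0$, this gives
$F_\alpha^{HK}[\rho]\ge V_{ee}^{SCE}[\rho]$. Conversely, let $\gamma$ be admissible in
\eqref{SCE} with finite cost, and let $\Psi_\eps$ be given by Theorem \ref{T:approx}.
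For fixed $\eps$ we have $T[\Psi_\eps]<\infty$, and hence
\[
  \limsup_{\alpha\to0}F_\alpha^{HK}[\rho]\le V_{ee}[\Psi_\eps].
\]
Now let $\eps\to0$ and take the infimum over $\gamma$. \hfill$\Box$

\medskip
The spin played no role in the construction, so the proof also covers spinless
fermions. Replacing $\Phi+\iu\Theta$ by its modulus, which is symmetric and lies in
$H^1$, gives the result for bosons.

\section{Convergence of wavefunctions}\label{sec:WF}

The remaining arguments are standard; compare \cite[Section 4]{CFK18} and
\cite{BD17}. For every $L>0$ the function $\min\{c,L\}$ is bounded and continuous.
Testing against it and letting $L\to\infty$ shows that
\begin{equation}\label{lsc}
  \rho_N^{\Psi_\alpha}\wto\gamma\quad\Longrightarrow\quad
  \tilde V_{ee}[\gamma]\le\liminf_{\alpha\to0}V_{ee}[\Psi_\alpha]
  \le\liminf_{\alpha\to0}\,(\alpha T+V_{ee})[\Psi_\alpha].
\end{equation}

\noindent
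{\bf Proof of Theorem B} For compact $K\subset\R^3$, the measure
$\rho_N^{\Psi_\alpha}$ gives mass at most $N\mu(\R^3\setminus K)$ to the complement of
$K^N$. These measures are therefore tight, and by Prokhorov's theorem a subsequence
converges weakly to a probability measure $\gamma$. Symmetry and the marginal
condition can be expressed through bounded continuous test functions, so $\gamma$ is
admissible in \eqref{SCE}. By \eqref{lsc} and Theorem A,
\[
  \tilde V_{ee}[\gamma]\le\lim_{\alpha\to0}F_\alpha^{HK}[\rho]=V_{ee}^{SCE}[\rho].
  \tag*{$\Box$}
\]

We also recover \cite[Theorem 4.1]{CFK18}, including the case of plans with infinite
cost.

\begin{theorem}[Gamma convergence]
Let $\rho\in\cR_N$ and $\gamma\in\cP_{sym}(\R^{3N})$ with $\gamma\mapsto\mu$.
\begin{itemize}\itemsep0pt
\item[(i)] If $\Psi_\alpha\in\cA_N$, $\Psi_\alpha\mapsto\rho$ and
$\rho_N^{\Psi_\alpha}\wto\gamma$, then
$\liminf_{\alpha\to0}(\alpha T+V_{ee})[\Psi_\alpha]\ge\tilde V_{ee}[\gamma]$.
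\item[(ii)] There are such $\Psi_\alpha$ for which
$\lim_{\alpha\to0}(\alpha T+V_{ee})[\Psi_\alpha]=\tilde V_{ee}[\gamma]$.
\end{itemize}
\end{theorem}

\noindent{\bf Proof} Part (i) is \eqref{lsc}. For (ii), we first find
$\Psi^{(n)}\in\cA_N$ with
\[
  \Psi^{(n)}\mapsto\rho,\qquad \rho_N^{\Psi^{(n)}}\wto\gamma,\qquad
  \limsup_{n\to\infty}V_{ee}[\Psi^{(n)}]\le\tilde V_{ee}[\gamma].
\]
If $\tilde V_{ee}[\gamma]<\infty$, Theorem \ref{T:approx} provides them. If
$\tilde V_{ee}[\gamma]=\infty$, the last condition is void. In that case partition
$\R^3$ into cubes of diameter $\delta$ and put
\[
  \gamma^\delta=\sum_B\frac{\gamma(B)}{\mu^{\otimes N}(B)}\,\mu^{\otimes N}|_B ,
\]
where $B$ runs over all products of $N$ cubes of positive $\mu$-measure. The plan
$\gamma^\delta$ is symmetric, has marginal $\mu$, and is absolutely continuous, so
Theorem \ref{T:approx} applies to it. It gives each $B$ the same mass as $\gamma$
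does, whence $\gamma^\delta\wto\gamma$ as $\delta\to0$. Since weak convergence is
metrizable, a diagonal sequence has the required properties.

Now choose $\alpha_n$ strictly decreasing to $0$ with $\alpha_nT[\Psi^{(n)}]\le1/n$,
and set $\Psi_\alpha=\Psi^{(n)}$ for $\alpha_{n+1}<\alpha\le\alpha_n$. Then
$\rho_N^{\Psi_\alpha}\wto\gamma$ and
$\limsup_{\alpha\to0}(\alpha T+V_{ee})[\Psi_\alpha]\le\tilde V_{ee}[\gamma]$. Together
with (i), this proves (ii). \hfill$\Box$

\end{document}
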